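# A short proof of a quadratic lower bound for linear optimization with a membership oracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vempala proved that randomized algorithms need $\Omega(n^2/\log^2 n)$ membership queries to approximate the maximum of a linear function over a convex body in $\mathbb R^n$. He obtained the same bound for uniform sampling and volume estimation. We give a short, self-contained proof of all three results, with the stronger bound $\Omega(n^2)$. The only tools are Chebyshev's inequality, the Paley–Zygmund inequality and the volume of a Euclidean ball.

## 1. Introduction

Let $B^n$ be the Euclidean unit ball, and let $\mathcal C_n(R)$ be the class of convex bodies $K$ with $B^n\subseteq K\subseteq RB^n$. An algorithm accesses $K$ only through exact, adaptive queries "is $z\in K$?". We consider the three tasks of Vempala [10].

* **Optimization.** Given a unit vector $c$, let $\mathrm{OPT}=\max_{z\in K}\langle c,z\rangle$. With probability at least $2/3$, output $Z$ satisfying $\frac12\mathrm{OPT}\le Z\le \mathrm{OPT}$ or $\mathrm{OPT}-n\le Z\le\mathrm{OPT}$.
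* **Sampling.** Output a point whose law is within total variation distance $1/10$ of the uniform distribution on $K$.
* **Volume.** With probability at least $2/3$, output $\ell,u>0$ with $\ell\le\operatorname{vol}K\le u\le 2\ell$.

**Theorem 1.** *Let $n$ be sufficiently large. Every randomized algorithm that solves one of these tasks on $\mathcal C_n(16n^{3/2})$ has an input on which, with probability greater than $1/6$, it makes more than $n^2/1000$ queries. In particular, it makes $\Omega(n^2)$ queries in expectation on that input.*

Constants are not optimized, and logarithms are natural.

### Previous results

Lee, Sidford and Vempala [5] solve the optimization problem with $\widetilde O(n^2)$ queries. Vempala [10, Theorems 1.1 and 1.2, Corollary 1.3] proved an $\Omega(n^2/\log^2n)$ lower bound for each of the three tasks on $\mathcal C_n(Cn^{3/2})$, where $C$ is a sufficiently large constant. Earlier, Rademacher and Vempala [8] proved an $\Omega(n^2/\log n)$ bound for estimating volume to a small constant relative error with high probability. For the different task of isotropic rounding, Liu, Peng, Stepin and Tang [6] proved a nearly cubic lower bound.

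The proof in [10] is the only one of its optimization theorem that I know. It shows that the normal to $n-1$ Gaussian vectors is hard to locate. First, localization of the normal is converted into stability of the sign of a determinant, using Prékopa–Leindler and the Brascamp–Lieb variance inequality. Sign stability is then converted into large relative entropy by an induction on dimension, which uses a renormalization of the rows and the entropic Brascamp–Lieb inequality. The reduction also needs Edelman's estimate for the least singular value.

There are related lower bounds for finding a near-minimizer of a convex *function* from its exact values. Kerger [3] proved $\Omega(n^2/\log n)$ for deterministic algorithms. Zhang, Zhang, Qi and Lin [11] proved the same bound for randomized algorithms, by tracking posterior means of strongly logconcave measures on affine slices. Dorn et al. [1] proved $\Omega(n^2)$ for quadratics, by analyzing conditioned Wishart matrices. A membership bound derived from these results through epigraphs would rest on those analyses. We use none of them.

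### What is new

Theorem 1 contains the three results of [10] and removes their $\log^2n$ loss. Its complete proof is in Sections 2–4. Section 5, which is not needed for Theorem 1, lowers the outer radius to $n^{1/2+\alpha}$ for any fixed $\alpha>0$, except for the additive-error guarantee.

The simplification comes from a new hard body. We thicken the graph $y=Ax$ of a random matrix and intersect it with a known circular cone. The long direction of this body is determined by the *sum* of the rows of $A$. A symmetrization argument shows that estimating this sum to relative accuracy $n^{-\Omega(1)}$ requires $\exp(\Omega(n^2\log n))$ different transcripts. Each query multiplies the number of transcripts by at most $n$, so the logarithms cancel.

The intermediate statements of [10] about Gaussian parallelepipeds are bypassed, not reproved. Unlike those parallelepipeds, our bodies are not centrally symmetric.

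Several ideas are borrowed. Revealing the first violated constraint, so that transcripts correspond to product sets, comes from [8, 2, 10]. It is the rectangle property of communication complexity [4]. The use of two nested bodies and a first separating query comes from [10]. The sum of the hidden vectors is also the quantity tracked in [11].

## 2. Estimating a sum is hard

Throughout, $n\ge 9$, $d=\lfloor n/2\rfloor$ and $m=n-d$. Let $A$ be an $m\times d$ matrix with independent entries, uniform on $[-\sqrt{3/d},\sqrt{3/d}]$. Its rows $a_1,\dots,a_m$ satisfy $\|a_i\|^2\le3$. Put
$$s=\frac{a_1+\dots+a_m}{\sqrt m}\in\mathbb R^d .$$

We need two routine estimates. First, the coordinates of $s$ are independent, with $\mathbb Es_j^2=1/d$ and
$$\mathbb E s_j^4=\frac{\frac95m+3m(m-1)}{m^2d^2}\le\frac3{d^2}.$$
Thus $\|s\|^2$ has mean $1$ and variance at most $2/d$, and Chebyshev's inequality gives
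$$\Pr\big(\,|\|s\|^2-1|>\delta\,\big)\le\frac{2}{d\delta^2}. \tag{1}$$

Second, the density of $A$ is at most $(d/12)^{md/2}$, and a ball of radius $\rho$ in $\mathbb R^k$ has volume at most $(2\pi e\rho^2/k)^{k/2}$. Hence, for every fixed matrix $M$,
$$\Pr\big(\|A-M\|_F^2\le 8m\varepsilon^2\big)\le\Big(\frac{4\pi e}{3}\,\varepsilon^2\Big)^{md/2}\le(4\varepsilon)^{md}, \tag{2}$$
where $\|\cdot\|_F$ is the Frobenius norm.

A *row test* specifies Borel sets $E_1,\dots,E_m\subseteq\mathbb R^d$. Its answer is the least $i$ with $a_i\notin E_i$, or $0$ if there is no such $i$.

**Lemma 2.** *Suppose a deterministic procedure makes at most $k$ adaptive row tests and outputs a vector $g$ with $\Pr(\|g-s\|\le\varepsilon)\ge0.99$. Then*
$$(m+1)^k\,(4\varepsilon)^{md}\ge\tfrac12 .$$

*Proof.* The procedure is a decision tree with at most $(m+1)^k$ leaves. Each answer imposes a separate condition on each row. Therefore the matrices reaching a given leaf form a product set $L=F_1\times\dots\times F_m$.

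Let $\mu$ be the law of $A$. Draw $A$, and let $L$ be its leaf. Given $L$, draw an independent matrix $A'$ from $\mu(\cdot\mid L)$, with rows $a_i'$ and normalized sum $s'$. Then $A'$ also has law $\mu$, and it produces the same output $g$. Hence
$$\Pr(\|s-s'\|>2\varepsilon)\le0.02 .$$

We claim that $A$ and $A'$ are themselves likely to be close. Put
$$D_i=\frac{a_i-a_i'}{\sqrt m},\qquad V=\sum_i\|D_i\|^2=\frac{\|A-A'\|_F^2}{m},\qquad Y=\Big\|\sum_i\sigma_iD_i\Big\|^2,$$
where the $\sigma_i$ are fresh independent uniform signs. Given $L$, the $D_i$ are independent and symmetric, because $L$ is a product set. So $Y$ has the same law as $\|\sum_iD_i\|^2=\|s-s'\|^2$. Averaging over the signs alone,
$$\mathbb E_\sigma Y=V,\qquad \mathbb E_\sigma Y^2=V^2+4\sum_{i<j}\langle D_i,D_j\rangle^2\le3V^2 .$$
When $V>0$, the Paley–Zygmund inequality [7] gives
$$\Pr\nolimits_\sigma(Y\ge V/2)\ge\frac{(\mathbb E_\sigma Y)^2}{4\,\mathbb E_\sigma Y^2}\ge\frac1{12}.$$
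It follows that
$$\Pr(V>8\varepsilon^2)\le12\Pr(Y>4\varepsilon^2)\le0.24 .$$

Finally, condition on the leaf and on $A'=M$, and apply (2). Summing over the leaves of positive measure,
$$\frac12\le\Pr(V\le8\varepsilon^2)=\sum_L\int\mu\big\{A\in L:\|A-M\|_F^2\le8m\varepsilon^2\big\}\,\mu(dM\mid L)\le(m+1)^k(4\varepsilon)^{md}.\qquad\square$$

## 3. The hard bodies

Fix parameters $0<\delta\le1/2$ and $h\ge\sqrt n/\delta$, and note that $h\ge2\sqrt n\ge6$. For Theorem 1 we will take $\delta=n^{-1/4}$ and $h=n$.

Write points of $\mathbb R^n$ as $z=(x,y)\in\mathbb R^d\times\mathbb R^m$. The objective is
$$t=\langle c,z\rangle=\frac{y_1+\dots+y_m}{\sqrt m},$$
which defines a fixed unit vector $c$. Consider the closed convex set
$$W_A=\big\{(x,y):\ |y_i-\langle a_i,x\rangle|\le2\ \text{ for all } i,\quad \|x\|\le(1+\delta)(t+2)\big\}$$
and its two truncations
$$K_A=W_A\cap\{t\le h\},\qquad K_A'=W_A\cap\{t\le4h\}.$$
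Call $A$ *good* if $|\|s\|^2-1|\le\delta$.

**Lemma 3.** *If $A$ is good, then:*

* **(a)** *$B^n\subseteq K_A\subseteq K_A'\subseteq 8h(1+\|A\|_{\rm op})B^n$.*
* **(b)** *The maximum of $t$ is $h$ on $K_A$ and $4h$ on $K_A'$. Also $\operatorname{vol}K_A'\ge3\operatorname{vol}K_A$.*
* **(c)** *Every $(x,y)\in K_A'\setminus K_A$ satisfies $\|x/t-s\|\le4\sqrt\delta$.*

*Proof.* (a) Let $\|z\|\le1$. By Cauchy–Schwarz, $|y_i-\langle a_i,x\rangle|\le\sqrt{1+\|a_i\|^2}\le2$ and $|t|\le1$. Also $\|x\|\le1\le t+2$, so $z\in K_A$.

Now let $z\in K_A'$. Then $\|x\|\le\frac32(4h+2)\le7h$ and $\|y\|\le\|Ax\|+2\sqrt m\le7h\|A\|_{\rm op}+h$.

(b) Let $w=(s,As)/\|s\|^2$, so that $\langle c,w\rangle=1$. For $\lambda\ge0$, adding $\lambda w$ to a point leaves $y-Ax$ unchanged and increases $t$ by $\lambda$. It increases $\|x\|$ by at most
$$\frac\lambda{\|s\|}\le\frac\lambda{\sqrt{1-\delta}}\le(1+\delta)\lambda .$$
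Thus $W_A+\lambda w\subseteq W_A$. Since $0\in W_A$, the points $hw$ and $4hw$ attain the stated maxima.

On $K_A$ we have $-2\le t\le h$. So the three translates $K_A+j(h+2)w$, for $j=0,1,2$, have disjoint interiors. They lie in $K_A'$ because $3h+4\le4h$.

(c) Here $t>h$. Summing the row constraints gives $|t-\langle s,x\rangle|\le2\sqrt m\le2\delta t$, so $\langle s,x/t\rangle\ge1-2\delta$. The cone constraint gives $\|x/t\|\le1+\delta+3/h\le1+2\delta$. Therefore
$$\|x/t-s\|^2\le(1+2\delta)^2-2(1-2\delta)+(1+\delta)=9\delta+4\delta^2\le16\delta.\qquad\square$$

## 4. Proof of Theorem 1

Say that an algorithm *distinguishes* two bodies if its output distributions on them are at total variation distance at least $1/3$. We regard nontermination as a special output.

**Lemma 4.** *Let $G$ be a set of good matrices with $\Pr(A\in G)\ge0.995$, and let $q\ge 0$ be an integer. Suppose that for every $A\in G$, a randomized membership algorithm distinguishes $K_A$ from $K_A'$, and makes more than $q$ queries on $K_A$ with probability at most $1/6$. Then*
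$$30\,q\log(m+1)\ \ge\ \frac{md}2\log\frac1{256\,\delta}-\log2. \tag{3}$$

*Proof.* Fix $A\in G$ and run the algorithm on $K_A$ and $K_A'$ with the same coins. The runs coincide unless the run on $K_A$ queries a point of $K_A'\setminus K_A$. So such a query occurs with probability at least $1/3$. It occurs among the first $q$ queries with probability at least $1/3-1/6=1/6$.

For a query $z=(x,y)$, perform the row test with
$$E_i=\{a\in\mathbb R^d:|y_i-\langle a,x\rangle|\le2\}.$$
The answer is $0$ exactly when all row constraints hold, and the other constraints do not involve $A$. So one row test decides both whether $z\in K_A$ and whether $z\in K_A'$.

Using row tests, simulate $30$ independent runs on $K_A$. End each run after $q$ queries, or earlier if it makes no further query. If some query lies in $K_A'\setminus K_A$, output $g=x/t$ for the first such query. Otherwise output $g=0$. By Lemma 3(c),
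$$\Pr\big(\|g-s\|>4\sqrt\delta\big)\le\Pr(A\notin G)+(5/6)^{30}<0.01,$$
where the probability is over $A$ and the coins. By averaging, this holds for some fixed choice of the coins. Lemma 2, with $k=30q$ and $\varepsilon=4\sqrt\delta$, gives (3). $\square$

*Proof of Theorem 1.* Take $\delta=n^{-1/4}$ and $h=n$, and let $G$ be the set of all good matrices. By (1), $\Pr(A\in G)\to1$. Since $1+\|A\|_{\rm op}\le1+\sqrt{3m}\le2\sqrt n$, Lemma 3(a) puts $K_A$ and $K_A'$ in $\mathcal C_n(16n^{3/2})$ for every $A\in G$.

By Lemma 3(b), an algorithm for any of the three tasks distinguishes these two bodies:

* *Optimization.* A valid output is at most $n$ on $K_A$ and at least $2n$ on $K_A'$, under either guarantee. So the event $Z>n$ has probability at most $1/3$ on $K_A$ and at least $2/3$ on $K_A'$.
* *Volume.* A valid output has $u\le2\operatorname{vol}K_A$ on $K_A$ and $u\ge3\operatorname{vol}K_A$ on $K_A'$. The same reasoning applies.
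* *Sampling.* The output lies outside $K_A$ with probability at most $1/10$ on $K_A$ and at least $2/3-1/10$ on $K_A'$. The difference is at least $7/15$.

Let $q=\lfloor n^2/1000\rfloor$. The left side of (3) is at most $0.03\,n^2\log n$. The right side is $(1/32-o(1))\,n^2\log n$. Since $1/32>0.03$, inequality (3) fails for large $n$. By Lemma 4, there is an $A\in G$ such that the algorithm makes more than $q$ queries on $K_A$ with probability greater than $1/6$. $\square$

## 5. A complement: rounder bodies

The radius $n^{3/2}$ in Theorem 1 came from the trivial bound on $\|A\|_{\rm op}$. A textbook estimate improves it. If an $m\times d$ matrix has independent mean-zero entries bounded by $\sqrt3$, then its operator norm is at most $C(\sqrt m+\sqrt d+r)$ with probability at least $1-2e^{-r^2}$, for every $r>0$ and a universal constant $C$ [9, Theorem 4.4.5]. Applying this to $\sqrt d\,A$ with $r=\sqrt d$ gives a universal $\kappa$ such that $\Pr(\|A\|_{\rm op}\le\kappa)\to1$.

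**Theorem 5.** *There are universal constants $C_0,C_1$ such that the following hold for all sufficiently large $n$.*

1. *Theorem 1 holds on $\mathcal C_n(C_0n)$.*
2. *If $C_1\sqrt n\le R\le n^{3/4}$, then factor-$2$ optimization, sampling and volume estimation on $\mathcal C_n(R)$ each require*
$$\Omega\!\left(\frac{n^2\log(R/\sqrt n)}{\log n}\right)$$
*queries, with probability greater than $1/6$, on some input.*

*In particular, these last three tasks require $\Omega(n^2/\log n)$ queries for $R=C_1\sqrt n$, and $\Omega(n^2)$ queries for $R=n^{1/2+\alpha}$ with any fixed $\alpha>0$.*

*Proof.* Let $G$ be the set of good matrices with $\|A\|_{\rm op}\le\kappa$, and put $C_0=8(1+\kappa)$. By (1), $\Pr(A\in G)\to1$, uniformly over $\delta\ge n^{-1/4}$. By Lemma 3(a), both bodies lie in $\mathcal C_n(C_0h)$ for every $A\in G$. The proof of Theorem 1, with this $G$, gives part 1.

For part 2, take $C_1=(256C_0)^2$, $h=R/C_0$ and $\delta=\sqrt n/h$. Then
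$$n^{-1/4}\le\delta\le\frac12,\qquad \frac1{256\,\delta}\ge\Big(\frac R{\sqrt n}\Big)^{1/2}.$$
A valid factor-$2$ output is at most $h$ on $K_A$ and at least $2h$ on $K_A'$. Samplers and volume estimators distinguish the bodies as before. The bound now follows from Lemma 4. The final assertion follows because increasing $R$ only enlarges the class of inputs. $\square$
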